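\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ppad}{\textup{\textsf{PPAD}}\xspace}
\newcommand{\pcppad}{\textup{\textsf{PCP-for-PPAD}}\xspace}
\newcommand{\pcircuit}{\textup{\textsc{Pure-Circuit}}\xspace}
\newcommand{\NAND}{\textup{\textsf{NAND}}\xspace}
\newcommand{\PURIFY}{\textup{\textsf{PURIFY}}\xspace}
\newcommand{\pmin}{p_{\min}}
\newcommand{\pmax}{p_{\max}}

\title{Fisher Markets with Approximately Optimal Bundles\\ and the Clearing Threshold $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
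We study Fisher markets with separable piecewise-linear concave (SPLC) utilities when every good must clear up to an error $\eps$ and every buyer must receive a $(1-\delta)$-optimal bundle. Deligkas, Fearnley, Hollender and Melissourgos proved \ppad-hardness for $\eps<1/9$. We extend this to every $\eps<1/3$. The result is unconditional for inverse-polynomial $\delta$, and holds for constant $\delta$ under the \pcppad conjecture, of which a proof was recently announced. The bound $1/3$ is optimal for markets in which each buyer's utility is nonlinear in at most one good, a class that contains both their hard instances and ours: for $\eps=1/3$ we give an algorithm that runs in time polynomial in the input size and $1/\delta$. For arbitrary SPLC markets we give polynomial-time algorithms for exact clearing with any constant $\delta>1/8$, improving on $\delta=1/2$, and for every pair with $\delta\ge e^{-2\eps/(1-\eps)}$. We do not determine whether $1/3$ is the threshold for all SPLC markets, but we prove that beyond $1/3$ no such market can force a change in budgets to be amplified by more than a constant factor.
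\end{abstract}

\section{Introduction}

In a Fisher market, buyers with fixed budgets compete for divisible goods. A market equilibrium is a price vector and an allocation under which supply equals demand and each buyer gets a best affordable bundle. Equilibria can be computed in polynomial time for linear utilities~\cite{DPSV08}. For separable piecewise-linear concave (SPLC) utilities the problem is \ppad-complete~\cite{CT09,VY11}, and so one asks how far the two equilibrium conditions must be relaxed before it becomes tractable.

\paragraph{Approximate clearing.}
The first relaxation lets the demand for each good differ from its unit supply by $\eps$. The problem is trivial at $\eps=1$. Deligkas, Fearnley, Hollender and Melissourgos proved that it is \ppad-hard for $\eps<1/11$~\cite{DFHM24b}, and later for $\eps<1/9$~\cite{DFHM26}.

\paragraph{Approximately optimal bundles.}
The second relaxation gives each buyer only a $(1-\delta)$-fraction of her optimal utility. Garg, Tao and V\'egh~\cite{GTV25} showed that maximizing Nash welfare achieves $\delta=1/2$ with exact clearing, for all concave utilities. The hardness result of~\cite{DFHM26} allows both relaxations at once. For every $\eps<1/9$ it holds with inverse-polynomial $\delta$, and under the \pcppad conjecture it holds with some constant $\delta>0$.

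\paragraph{The \pcppad conjecture.}
This conjecture of Babichenko, Papadimitriou and Rubinstein~\cite{BPR16} says that generalized circuits stay \ppad-hard when a small constant fraction of the gates may fail. It was shown in~\cite{DFHM26} to be necessary for hardness with constant $\delta$ in a broad class of markets. A preprint by OpenAI~\cite{OAI26} has since announced a proof. We have not verified that proof, and we keep the conjecture as a hypothesis in the one statement that needs it. With the conjecture granted, the main remaining question is for which values of $\eps$ and $\delta$ the problem is hard.

\subsection{Our Contribution}

Call a market \emph{$c$-nonlinear} if each buyer has a nonlinear utility function for at most $c$ goods. The hard markets of~\cite{DFHM26} are $1$-nonlinear. Our main result determines the clearing threshold for this class.
\begin{itemize}
\item For every $\eps<1/3$, finding an $(\eps,\delta)$-approximate equilibrium of a $1$-nonlinear market is \ppad-hard for inverse-polynomial $\delta$. Under the \pcppad conjecture it is \ppad-hard for some constant $\delta>0$ (Theorem~\ref{thm:hard}).
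\item For every $\eps\ge1/3$ and $\delta>0$, such an equilibrium can be found in time polynomial in the input size and $1/\delta$. In $c$-nonlinear markets the same holds for $\eps\ge c/(c+2)$ (Theorem~\ref{thm:box}).
\end{itemize}
The hardness result keeps all the restrictions of~\cite{DFHM26}: equal budgets, linear capped utilities, bounded degree and bounded slopes. It raises $1/9$ to $1/3$ in each of the three hardness theorems of that paper, and also for exactly optimal bundles.

For arbitrary SPLC markets we prove the following (Theorem~\ref{thm:general}).
\begin{itemize}
\item For every constant $\delta>1/8$, a $(0,\delta)$-approximate equilibrium can be found in polynomial time. The utility guarantee thus rises from $1/2$ to nearly $7/8$.
\item If $\delta\ge e^{-2\eps/(1-\eps)}$, then an $(\eps,\delta)$-approximate equilibrium can be found in time polynomial in the input size and $1/\delta$. In particular, no constant $\delta>0$ is hard for all $\eps<1$, unless every problem in \ppad can be solved in polynomial time.
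\end{itemize}

\paragraph{What remains open.}
We do not settle the threshold for arbitrary SPLC markets. The case $\eps\ge1/3$ with very small $\delta$ is open when $c\ge2$ and $\eps<c/(c+2)$, and our algorithms do not cover $\delta=0$. We do prove that for $\eps>1/3$, in \emph{every} SPLC market, a change in budgets can be absorbed by a comparable change in prices (Theorem~\ref{thm:noamp}). So the unbounded amplification that drives our reduction is unavailable beyond $1/3$.

\subsection{Further related work}

Our reduction starts from \pcircuit~\cite{DFHM24a}. It uses the inverter buyers of~\cite{DFHM26}, as well as their idea of counting the gates that wasted money can disrupt. The way these buyers are assembled into gates is new.

The algorithm of Section~\ref{sec:box} squeezes prices between an upper and a lower bound. This is the classical approach to mixed monotone operators~\cite{GL87}, and our contribution is the inequality showing that the bounds must meet. Kanellopoulos and Melissourgos~\cite{KM26} recently proved a tight threshold of $1/6$ for generalized circuits, also by an algorithm that refines information monotonically.

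The algorithm of Section~\ref{sec:general} replaces demand by a monotone operator. Conditions under which true demand is monotone go back to Mitjushin and Polterovich~\cite{MP78}. Liu, Tao and Yan~\cite{LTY26} design a monotone variational inequality to approximate Hylland--Zeckhauser equilibria, in a different model and with additive error. Buying a fraction of each item that depends on its cost per unit of value is the idea behind the budget-feasible mechanism of Anari, Goel and Nikzad~\cite{AGN14}. For public goods, Pyne and Verma~\cite{PV26} improve the factor $2$ of Nash welfare to $e/(e-1)$ for the core.

\section{Preliminaries}

\subsection{Fisher Markets}

A market has $m$ goods, each in unit supply, and $n$ buyers. Buyer $i$ has a budget $e_i>0$ and a utility function $u_i(x_i)=\sum_j u_{ij}(x_{ij})$, where each $u_{ij}$ is piecewise-linear, concave and non-decreasing, with $u_{ij}(0)=0$. We write $E=\sum_i e_i$ and $t_+=\max\{t,0\}$. As in~\cite{DFHM26}, we assume that every buyer has some strictly increasing $u_{ij}$. The zero function counts as linear.

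A \emph{segment} $\sigma$ of a buyer is a maximal linear piece of some $u_{ij}$ with positive slope. It has slope $s_\sigma$ and length $\ell_\sigma\in(0,\infty]$, and $p_\sigma$ denotes the price of its good. Its \emph{bang-per-buck} is $s_\sigma/p_\sigma$. By our assumption every buyer has an infinite segment. Let $S$ be the total number of segments in the market.

\paragraph{Approximate equilibria.}
Let $U_i^*(p)$ be the supremum of $u_i(x_i)$ subject to $p\cdot x_i\le e_i$. A bundle is \emph{$(1-\delta)$-optimal} if it is affordable and has utility at least $(1-\delta)U_i^*(p)$. An \emph{$(\eps,\delta)$-approximate equilibrium} is a pair $(p,x)$ in which every $x_i$ is $(1-\delta)$-optimal and the demand $z_j=\sum_i x_{ij}$ for every good lies in $[1-\eps,1+\eps]$. This is the definition of~\cite{DFHM26}. In particular, buyers may spend money on goods that give them no utility.

We use two elementary facts about a buyer with budget $e$. First, if she is assigned an amount $x_\sigma\in[0,\ell_\sigma]$ for each segment, then by concavity the resulting bundle has utility at least $\sum_\sigma s_\sigma x_\sigma$. Second, for every $\beta>0$,
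\begin{equation}\label{eq:dual}
U^*(p)\le \beta e+\sum_\sigma \ell_\sigma\,(s_\sigma-\beta p_\sigma)_+ ,
\end{equation}
where $\infty\cdot0=0$. This follows by writing $s_\sigma=\beta p_\sigma+(s_\sigma-\beta p_\sigma)$. If she cannot afford more than $L$ units of any good, then \eqref{eq:dual} also holds with $\min\{\ell_\sigma,L\}$ in place of $\ell_\sigma$.

The next lemma shows that an algorithm only has to control under-clearing on average.

\begin{lemma}\label{lem:repair}
Let $0<\eta<1/2$, let $p$ be positive, and let every $x_i$ be $(1-\delta)$-optimal at $p$. Suppose that
\[
z_j\le(1+\eta)(1+\eps)\ \text{ for all } j,\qquad \sum_j p_j\,(1-\eps-z_j)_+\le\eta E .
\]
Then we can compute in polynomial time an $(\eps,\delta+3\eta)$-approximate equilibrium with prices $(1-2\eta)p$.
\end{lemma}

\begin{proof}
Multiply the prices by $1-2\eta$ and divide the bundles by $1+\eta$. Now no demand exceeds $1+\eps$. By concavity, each optimal utility grows by a factor of at most $1/(1-2\eta)$, and each actual utility shrinks by a factor of at most $1+\eta$. Since $(1-2\eta)/(1+\eta)\ge1-3\eta$, the bundles are $(1-\delta-3\eta)$-optimal.

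The buyers now have at least $2\eta E$ unspent money. Raising every demand to at least $1-\eps$ costs at most $\sum_jp_j\bigl((1-\eps-z_j)_++\eta z_j\bigr)\le2\eta E$. We divide the missing quantities among the buyers in proportion to their unspent money.
\end{proof}

\subsection{\pcircuit and the PCP conjecture for \ppad}

A \pcircuit instance has a set of nodes and a set $C$ of gates, each on three distinct nodes. Every node is the output of exactly one gate, and we also require it to be an input of exactly one gate. An assignment maps the nodes to $\{0,1,\bot\}$.
\begin{itemize}
\item A \NAND gate has two inputs and one output. The output must be $0$ if both inputs are $1$, and it must be $1$ if some input is $0$.
\item A \PURIFY gate has one input and two outputs. At least one output must lie in $\{0,1\}$. If the input lies in $\{0,1\}$, then both outputs must equal it.
\end{itemize}

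\begin{theorem}[\cite{DFHM24a} and {\cite[Theorems 2.1 and 2.2]{DFHM26}}]\label{thm:pc}
It is \ppad-hard to find an assignment that satisfies all gates. The \pcppad conjecture holds if and only if, for some constant $\delta_{\mathtt c}>0$, it is \ppad-hard to find an assignment that violates at most $\delta_{\mathtt c}|C|$ gates.
\end{theorem}

\section{Technical Overview}

\subsection{Hardness below $1/3$}

An inverter buyer first buys a fixed amount of her input good, and spends what is left on her output good. Suppose that such buyers claim $T$ units of a good as input, and that money $M$ arrives at that good from upstream. If $M\approx0$, then the price must collapse, provided that $T<1-\eps$. If $M$ is large, then the price is at least $M/(1+\eps-T)$, and the downstream buyers lose $T$ times that amount. So the signal is inverted with gain $T/(1+\eps-T)$. Some $T<1-\eps$ gives a gain above $1$ precisely when $\eps<1/3$.

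The reduction of~\cite{DFHM26} takes $T=8/9$ and needs a gain of $4$ in a single step. We show that any gain above $1$ is enough. A signal is carried by a group of identical buyers, and a long chain of goods enlarges this group by one buyer at a time. Once the signal is large, one good tests it against two very different thresholds, which implements \PURIFY.

\subsection{An algorithm at $1/3$}

Raising a price sends money to other goods through substitution, and it also takes money from them through the budgets. We separate these two effects by evaluating them at two different price vectors. This gives upper and lower estimates of demand over a box of prices, and both improve as the box shrinks. We shrink the box greedily. If we got stuck, then on every undecided good the upper estimate would be about $1+\eps$ and the lower estimate about $1-\eps$. Counting money shows that this is impossible when $1+\eps\ge(c+1)(1-\eps)$.

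\subsection{Algorithms for all SPLC markets}

Nash welfare corresponds to a demand rule that is the gradient of a convex function. A monotone rule is enough for computation, and there are many more of these. We let a buyer purchase a fraction of each segment that depends on how its bang-per-buck compares with a personal threshold. Monotonicity, affordability and approximate optimality then each become one inequality between functions of a single variable.

\section{Hardness for Fisher Markets when $\eps<1/3$}\label{sec:hard}

Following~\cite{DFHM26}, a family of markets is \emph{simple} if all budgets are $1$, every $u_{ij}$ is linear or linear up to a cap, and there are constant bounds on the number of goods that a buyer wants, the number of buyers that want a good, and the ratio between the positive slopes of a buyer.

\begin{theorem}\label{thm:hard}
Fix a constant $\eps<1/3$. There is a family of simple $1$-nonlinear Fisher markets in which finding an $(\eps,\delta)$-approximate equilibrium is \ppad-hard in each of the following settings.
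\begin{enumerate}
\item $\delta$ is inverse-polynomial and given in the input, or $\delta=0$.
\item $\delta>0$ is a suitable constant and the \pcppad conjecture holds.
\item $\delta>0$ is a suitable constant and buyer $i$ may not spend money on good $j$ when $u_{ij}\equiv0$.
\end{enumerate}
\end{theorem}

The theorem carries over to Arrow--Debreu exchange markets by giving each buyer a $1/n$ share of every good, as in~\cite[Appendix B]{DFHM26}.

\subsection{Construction of the market}

\paragraph{Parameters.}
Since $\eps<1/3$, there is a rational $T$ with $(1+\eps)/2<T<1-\eps$. Put
\[
\lambda=1-\eps-T>0,\qquad \mu=1+\eps-T\in(0,T),\qquad \eta=\lambda/4 .
\]
Choose an integer $k_0\ge3$ such that
\begin{equation}\label{eq:k0}
(k+1)\mu\le(k-2)T\qquad\text{for all }k\ge k_0 .
\end{equation}
Let $t_1=T/(2k_0)$ and $t_2=t_1/(2k_0)$. Choose an integer $k_1\ge1+2/t_2$ such that $k_1-k_0$ is odd. Finally, put
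\[
D=3k_1,\qquad P=2D,\qquad a=\lceil 8Pk_1/\eta\rceil,\qquad \delta_0=\frac{\eta}{2D(3+aP)} .
\]
All of these depend only on $\eps$.

\paragraph{Inverter buyers and channels.}
An \emph{inverter} with cap $t\le1$ has budget $1$, utility $a\min\{x,t\}$ for $x$ units of her input good, and utility $x$ for $x$ units of her output good. She wants nothing else. A \emph{channel} of width $k$ consists of $k$ identical inverters. We say that it leaves their input good and enters their output good. Its \emph{flow} is the total money that they spend on the output good. The channel is \emph{off} if its flow is at most $\eta$, and \emph{on} if its flow is at least $k-1$.

We use two kinds of goods.
\begin{itemize}
\item A \emph{relay} is entered by one or two channels of a common width $k\ge k_0$. It is left by one channel, of width $k'\le k+1$ and cap $T/k'$.
\item A \emph{splitter} is entered by one channel of width $k_1$. It is left by two channels of width $k_0$, with caps $t_1$ and $t_2$.
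\end{itemize}
In both cases the caps of the buyers in the leaving channels sum to at most $T$.

\paragraph{Gates.}
Each node of the \pcircuit instance becomes a channel of width $k_0$. It leaves the gadget of the gate that outputs the node, and enters the gadget of the gate that reads it.
\begin{itemize}
\item The gadget of a \NAND gate is a single relay.
\item The gadget of a \PURIFY gate is a path of $k_1-k_0$ relays followed by a splitter. The input channel enters the first relay, the $r$th relay is left by a channel of width $k_0+r$, and the two output channels leave the splitter.
\end{itemize}
Each gadget has at most $k_1$ goods, and at most $D$ buyers want any one good. Hence $n\le Dk_1|C|$, and the market is simple and $1$-nonlinear.

\paragraph{Mapping of solutions.}
A node gets the value $1$ if its channel is off, $0$ if its channel is on, and $\bot$ otherwise.

\subsection{Properties of inverter buyers}

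Fix an $(\eps,\delta)$-approximate equilibrium with $\delta\le\delta_0$. Every good is the output good of some buyer, so every price is positive, as otherwise that buyer's optimal utility would be infinite.

Spending is \emph{useful} if it goes to the buyer's output good or to the first $t$ units of her input good. Let $\omega_i$ be the part of buyer $i$'s budget that is not spent usefully, and let $q_i$ be the price of her output good. She could gain $\omega_i/q_i$ by moving this money to the output good, and $U_i^*\le a+1/q_i$. Therefore
\begin{equation}\label{eq:waste}
\omega_i\le\delta(1+aq_i).
\end{equation}
Let $f_j$ be the money spent on good $j$ that is not useful. We call $j$ \emph{faulty} if $f_j>\eta$. A good that is not faulty receives at most $D+1$ money, and more than $2/3$ of it is sold, so its price is at most $P$. A channel is \emph{clean} if neither of its two goods is faulty.

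\begin{lemma}\label{lem:channel}
Consider a clean channel with width $k$ and cap $t$, whose input good has price $p$. Its flow is within $\eta$ of $k(1-tp)_+$. Its useful spending on the input good lies between $k\min\{1,tp\}-\eta$ and $ktp$.
\end{lemma}

\begin{proof}
Take one buyer of the channel, with output price $q$. Write her useful spending on the input good as $\min\{1,tp\}-\Delta$, where $\Delta\ge0$. Her spending on the output good is then
\[
b=(1-tp)_++\Delta-\omega .
\]
So it suffices to show that $\omega$ and $\Delta$ are at most $\eta/k_1$. By \eqref{eq:waste} we have $\omega\le\delta_0(1+aP)\le\eta/(2k_1)$. Note also that $\Delta\le b+\omega$.

If $q\le2p/a$, then clearing of the output good gives $b\le2q\le4P/a\le\eta/(2k_1)$, and so $\Delta\le\eta/k_1$. Otherwise $1/q<a/(2p)$. Moving $\Delta$ money to the input good would then gain at least $\Delta a/(2p)$, while $U^*\le a/p$. Hence $\Delta\le2\delta\le\eta/k_1$.
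\end{proof}

\subsection{Correctness of the reduction}

A gate is \emph{clean} if every channel that enters or leaves a good of its gadget is clean. Consider a good in a clean gate, with price $p$ and total entering flow $M$. It receives at most $M+Tp+\eta$ money, and at least $1-\eps$ of it is sold. Thus
\begin{equation}\label{eq:low}
p\le(M+\eta)/\lambda .
\end{equation}

\begin{lemma}\label{lem:relay}
Consider a relay in a clean gate. If all entering channels are off, then the leaving channel is on. If some entering channel is on, then the leaving channel is off.
\end{lemma}

\begin{proof}
In the first case $M\le2\eta$, so $p\le3/4$ by \eqref{eq:low}. By Lemma~\ref{lem:channel}, the leaving flow is at least $k'-Tp-\eta\ge k'-1$.

In the second case $M\ge k-1$. Suppose that $Tp<k'$. By Lemma~\ref{lem:channel}, the leaving channel spends at least $Tp-\eta$ on the relay. Clearing gives $k-1+Tp-\eta\le(1+\eps)p$. Using \eqref{eq:k0}, we get
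\[
k-1-\eta\le\mu p<\mu(k+1)/T\le k-2,
\]
which is a contradiction. So $Tp\ge k'$, and by Lemma~\ref{lem:channel} the leaving flow is at most $\eta$.
\end{proof}

\begin{lemma}\label{lem:split}
Consider a splitter in a clean gate. If the entering channel is off, then both leaving channels are on. If it is on, then both are off. In every case, the first leaving channel is off or the second is on.
\end{lemma}

\begin{proof}
If the entering channel is off, then $p\le1/2$ by \eqref{eq:low}, and both leaving flows are at least $k_0-Tp-\eta\ge k_0-1$. If it is on, then clearing gives $p\ge(k_1-1)/2\ge1/t_2\ge1/t_1$, so both leaving flows are at most $\eta$.

For the last claim, if $t_1p\ge1$ then the first channel is off. Otherwise $k_0t_2p<1/2$, so the second flow is at least $k_0-1/2-\eta\ge k_0-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Lemma~\ref{lem:relay} shows that clean \NAND gates are satisfied. A clean \PURIFY gadget inverts a pure input an odd number of times before the splitter and once more at the splitter. So it is satisfied by Lemmas~\ref{lem:relay} and~\ref{lem:split}.

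It remains to count the gates that are not clean. Clearing gives $\sum_jp_j\le2n$, and hence $\sum_iq_i\le2Dn$. By \eqref{eq:waste},
\[
\sum_jf_j\le\sum_i\omega_i\le\delta n(1+2aD).
\]
So at most $\delta n(1+2aD)/\eta$ goods are faulty. Each of them affects its own gate and at most three neighbouring gates. Thus at most $A\delta|C|$ gates are violated, where $A=4Dk_1(1+2aD)/\eta$ is a constant.

We now apply Theorem~\ref{thm:pc}. For the first setting, take any $\delta\le\min\{\delta_0,1/(2A|C|)\}$, so that no gate is violated. For the second, take $\delta=\min\{\delta_0,\delta_{\mathtt c}/A\}$. For the third, take $\delta=\delta_0$. In that setting at most $D$ buyers spend on any good, so all prices are at most $P$. Then \eqref{eq:waste} gives $f_j\le D\delta_0(1+aP)\le\eta$ for every $j$, and all gates are clean.
\end{proof}

\section{A Matching Algorithm for $1$-Nonlinear Markets}\label{sec:box}

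\begin{theorem}\label{thm:box}
Given a $c$-nonlinear Fisher market and a rational $\delta\in(0,1)$, we can find a $\bigl(\frac{c}{c+2},\delta\bigr)$-approximate equilibrium in time polynomial in the input size and $1/\delta$.
\end{theorem}

Throughout this section we set $\eps=c/(c+2)$, so that $1+\eps=(c+1)(1-\eps)$. We also set $\eta=\delta/5$ and $N=\lceil\eta^{-1}\ln(S/\eta)\rceil$. All price vectors are positive.

\subsection{Step 1: Smooth the demand}

Fix a buyer with budget $e$. For each good $j$, define
\[
\varphi_j(q,t)=\sum_{\sigma\text{ of good }j}\min\{\ell_\sigma q,\ t\,s_\sigma^N\}\qquad(q>0,\ t\ge0).
\]
This function is non-decreasing in both arguments. Multiplying either argument by $r\ge1$ multiplies its value by at most $r$. If the buyer's utility for good $j$ is linear, then $\varphi_j$ does not depend on $q$.

For two price vectors $p$ and $q$, let $W_j(p,q)$ be the solution $W$ of
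\begin{equation}\label{eq:W}
\varphi_j(p_j,W/p_j^N)+\sum_{k\ne j}\varphi_k(q_k,W/p_k^N)=e,
\end{equation}
and let $b_j(p,q)$ be the first term of \eqref{eq:W} at this solution. The solution exists and is unique: the buyer has an infinite segment, so the left side increases strictly and continuously from $0$ to $\infty$. Informally, $b_j(p,q)$ is what she spends on good $j$ if she ranks the goods using $p$, but pays $q$ for her full segments of other goods.

When $q=p$, all the $W_j$ have a common value $W$ and the budget is spent exactly. We call the bundle $x_j=b_j(p,p)/p_j$ the \emph{smoothed demand} at $p$.

\begin{lemma}\label{lem:smooth}
The smoothed demand is $(1-2\eta)$-optimal.
\end{lemma}

\begin{proof}
Let $\beta_\sigma=s_\sigma/p_\sigma$. Segment $\sigma$ receives money $b_\sigma=\min\{\ell_\sigma p_\sigma,W\beta_\sigma^N\}$. Let $\beta$ be the largest bang-per-buck of a segment that is not full. By \eqref{eq:dual}, $U^*(p)$ is at most $V=\sum_\sigma b_\sigma\max\{\beta_\sigma,\beta\}$, and clearly $V\ge\beta e$.

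The segment that defines $\beta$ receives $W\beta^N\le e$. So the segments with $\beta_\sigma<(1-\eta)\beta$ receive at most $Se(1-\eta)^N\le\eta e$ in total. The utility is therefore at least $(1-\eta)(V-\eta\beta e)\ge(1-\eta)^2V$.
\end{proof}

\begin{lemma}\label{lem:mono}
The function $b_j(p,q)$ is non-decreasing in $p_k$ for $k\ne j$, and non-increasing in every $q_k$. Dividing $p_j$ by $\theta\ge1$ multiplies $b_j(p,q)$ by at most $\theta^N$.
\end{lemma}

\begin{proof}
Raising $p_k$ for $k\ne j$, or lowering some $q_k$, does not increase the sum in \eqref{eq:W} and leaves the first term unchanged as a function of $W$. So $W_j$ and $b_j$ do not decrease.

Now divide $p_j$ by $\theta$. If $W_j$ does not decrease, then neither does the sum in \eqref{eq:W}, so $b_j$ does not increase. If $W_j$ decreases, then the first argument of $\varphi_j$ does not increase, and the second grows by a factor of at most $\theta^N$.
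\end{proof}

\subsection{Step 2: Bound the gap between the two estimates}

The following inequality is the source of the threshold.

\begin{lemma}\label{lem:key}
Let $l\le h$ be price vectors and let $r_j=h_j/l_j$. If the buyer's utility is nonlinear in at most $c$ goods, then
\[
\sum_j\bigl(b_j(h,l)-b_j(l,h)\bigr)\le(c+1)\sum_j(r_j-1)\,b_j(l,h).
\]
\end{lemma}

\begin{proof}
Define $W^-$ and $W^+$ by
\[
\sum_k\varphi_k(h_k,W^-/l_k^N)=e,\qquad\sum_k\varphi_k(l_k,W^+/h_k^N)=e,
\]
and put
\[
\alpha_k=\varphi_k(l_k,W^-/l_k^N),\qquad y_k=\varphi_k(l_k,W^+/h_k^N),\qquad\Gamma=\sum_k(r_k-1)\alpha_k .
\]
Comparing with \eqref{eq:W} shows that $W_k(l,h)\ge W^-$ and $W_k(h,l)\le W^+$ for all $k$. The first of these gives $b_k(l,h)\ge\alpha_k$. The definition of $W^-$ gives
\begin{equation}\label{eq:ra}
e\le\sum_kr_k\alpha_k .
\end{equation}
Hence $\sum_kb_k(l,h)\ge e-\Gamma$ and $\Gamma\le\sum_k(r_k-1)b_k(l,h)$. So it suffices to prove that $\sum_jb_j(h,l)\le e+c\Gamma$.

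Write $b_j=b_j(h,l)$ and $W_j=W_j(h,l)$. We have $\sum_jy_j=e$, and $b_j=y_j$ whenever the utility for $j$ is linear. For every $j$ we have $b_j\le r_jy_j$, and thus $b_j-y_j\le(1-1/r_j)b_j$. It remains to show that $(1-1/r_j)b_j\le\Gamma$. There are two cases.
\begin{itemize}
\item Suppose that $W_j\le r_j^NW^-$. Then $b_j\le\varphi_j(h_j,W^-/l_j^N)\le r_j\alpha_j$. So $(1-1/r_j)b_j\le(r_j-1)\alpha_j\le\Gamma$.
\item Suppose that $W_j>r_j^NW^-$. Every $k$ with $r_k<r_j$ then satisfies $W_j/h_k^N\ge W^-/l_k^N$, so its term in the equation for $W_j$ is at least $\alpha_k$. Using \eqref{eq:ra}, we get
\[
b_j\le e-\sum_{k:\,r_k<r_j}\alpha_k\le\sum_{k:\,r_k\ge r_j}r_k\alpha_k+\sum_{k:\,r_k<r_j}(r_k-1)\alpha_k .
\]
Multiply by $1-1/r_j$. In the first sum we have $(1-1/r_j)r_k\le r_k-1$, so the result is at most $\Gamma$.\qedhere
\end{itemize}
\end{proof}

\subsection{Step 3: Shrink the box}

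Let $Z_j(p,q)$ be the sum of $b_j(p,q)/p_j$ over all buyers. Put
\[
\theta=1+\frac{\eta}{4(N+1)},\qquad\Theta=\theta^{N+1},\qquad\pmin=\frac{\eta E}{m},
\]
and note that $\Theta^2\le e^{\eta/2}\le1+\eta$. Prices are taken from the grid $\pmin,\theta\pmin,\theta^2\pmin,\dots$, which we stop at the first value $\pmax\ge E$.

\paragraph{Invariant.}
We maintain grid vectors $l\le h$ such that, for every good $j$,
\begin{align}
&Z_j(h,l)\le(1+\eta)(1+\eps),\tag{H$_j$}\\
&l_j=\pmin\quad\text{or}\quad Z_j(l,h)\ge1-\eps.\tag{L$_j$}
\end{align}
We start with $l_j=\pmin$ and $h_j=\pmax$ for all $j$. The invariant holds because $Z_j(h,l)\le E/\pmax\le1$.

\paragraph{Moves.}
A move picks a good $j$ with $l_j<h_j$ and does one of the following.
\begin{itemize}
\item It divides $h_j$ by $\theta$, provided that (H$_j$) still holds afterwards.
\item It multiplies $l_j$ by $\theta$, provided that (L$_j$) still holds afterwards.
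\end{itemize}
By Lemma~\ref{lem:mono}, a move also preserves all the other conditions of the invariant.

\begin{lemma}\label{lem:move}
If $l\ne h$, then some move is available.
\end{lemma}

\begin{proof}
Suppose not, and write $Z_j^+=Z_j(h,l)$ and $Z_j^-=Z_j(l,h)$. Summing Lemma~\ref{lem:key} over the buyers gives
\begin{equation}\label{eq:sum}
\sum_j\Bigl(h_jZ_j^+-l_jZ_j^--(c+1)(h_j-l_j)Z_j^-\Bigr)\le0 .
\end{equation}
If $l_j=h_j$, then $Z_j^+\ge Z_j^-$ by Lemma~\ref{lem:mono}, so the $j$th term is non-negative.

If $l_j<h_j$, then both moves fail at $j$. By Lemma~\ref{lem:mono}, dividing the price of $j$ by $\theta$ in the first argument multiplies $Z_j$ by at most $\Theta$. Therefore
\[
Z_j^+>(1+\eta)(1+\eps)/\Theta\ge\Theta(1+\eps),\qquad Z_j^-<\Theta(1-\eps).
\]
Thus $Z_j^+>(c+1)Z_j^-$, and the $j$th term of \eqref{eq:sum} is strictly larger than $c\,l_jZ_j^-\ge0$. There is at least one such $j$, which contradicts \eqref{eq:sum}.
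\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
We make moves until $l=h=p$, and give every buyer her smoothed demand at $p$. By the invariant, no demand exceeds $(1+\eta)(1+\eps)$. Only goods with price $\pmin$ can have demand below $1-\eps$, and their prices sum to at most $\eta E$. Lemmas~\ref{lem:smooth} and~\ref{lem:repair} then give an $(\eps,5\eta)$-approximate equilibrium.

The grid has $O(N\eta^{-1}\log(m/\eta))$ points, and the number of moves is at most $m$ times this. Equation~\eqref{eq:W} is piecewise linear in $W$, with rational coefficients of polynomial length. So each move can be tested exactly in polynomial time.
\end{proof}

\section{Algorithms for All SPLC Markets}\label{sec:general}

\begin{theorem}\label{thm:general}
The following hold for arbitrary Fisher markets with SPLC utilities and rational $\eps\in[0,1)$ and $\delta\in(0,1)$.
\begin{enumerate}
\item If $\delta>1/8$, then we can find a $(0,\delta)$-approximate equilibrium in time polynomial in the input size and $1/(\delta-1/8)$.
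\item If $\delta\ge e^{-2\eps/(1-\eps)}$, then we can find an $(\eps,\delta)$-approximate equilibrium in time polynomial in the input size and $1/\delta$.
\end{enumerate}
\end{theorem}

\subsection{Step 1: Choose a demand rule}

A \emph{rule} with parameters $\gamma$, $K$ and $\kappa$, where $1\le K\le1/\kappa$, is a pair of functions $Y,Q\colon[0,\infty)\to[0,\infty)$. Both are $(1/\kappa)$-Lipschitz, piecewise smooth, and zero on $[1,\infty)$. The function $Y$ is non-increasing, with $Y(0)\le K$. Writing $X=\min\{Y,1\}$, we require the following on each smooth piece of $[0,1]$:
\begin{align}
(Q'-\rho Y')^2&\le-4Y'Q,\label{eq:P1}\\
\rho X&\le Q,\label{eq:P2}\\
X&\ge\gamma\,(Q+1-\rho),\label{eq:P3}\\
Q-\rho Q'&\ge\kappa.\label{eq:P4}
\end{align}
Here $\rho$ is the argument of all the functions. We use two rules, each with one breakpoint $\rho_0\in(0,1)$. In both of them $Y=Q=(1-\rho)/\kappa\le1$ on $[\rho_0,1]$. On that piece, \eqref{eq:P1}, \eqref{eq:P2} and \eqref{eq:P4} are immediate, and \eqref{eq:P3} holds with equality for $\gamma=1/(1+\kappa)$.

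\paragraph{The first rule.}
Take $\kappa=1/7$, $\gamma=7/8$, $K=1$ and $\rho_0=32/35$. On $[0,\rho_0]$ let
\[
Y=1-\tfrac7{16}\rho,\qquad Q=\tfrac17+\tfrac12\rho .
\]
Both functions equal $3/5$ at $\rho_0$, so they are continuous. Condition \eqref{eq:P1} reads $(\frac12+\frac7{16}\rho)^2\le\frac14+\frac78\rho$, which holds for $0\le\rho\le16/7$. Condition \eqref{eq:P2} holds because $Q-\rho Y=\frac7{16}(\rho-\frac47)^2$. Conditions \eqref{eq:P3} and \eqref{eq:P4} hold with equality.

\paragraph{The second rule.}
Take any rational $\kappa\in(0,1)$, with $\gamma=1/(1+\kappa)$, $K=1+\ln(1/\kappa)$ and $\rho_0=1-\kappa$. On $[0,\rho_0]$ let
\[
Y=1-\ln(\kappa+\rho),\qquad Q=\kappa+\rho .
\]
Both functions equal $1$ at $\rho_0$, and $X=1$ on this piece. Condition \eqref{eq:P1} reads $(1+\rho/(\kappa+\rho))^2\le4$, which is true. Condition \eqref{eq:P2} is clear, and \eqref{eq:P3} and \eqref{eq:P4} hold with equality.

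\subsection{Step 2: Obtain a monotone demand}

Fix one of the two rules and a rational $\eta\in(0,1/9)$. Scale the budgets so that $E=1$. We work with prices in the box $\Pi=[\pmin,\pmax]^m$, where $\pmin=\eta/m$ and $\pmax=1/\kappa$. No buyer can afford more than $L=1/\pmin$ units of any good, so for the rest of this section $\ell_\sigma$ stands for $\min\{\ell_\sigma,L\}$.

Fix a buyer with budget $e$. For $w>0$, put $\rho_\sigma=p_\sigma/(ws_\sigma)$. Her \emph{threshold} at $p$ is the solution $w$ of
\begin{equation}\label{eq:thr}
\sum_\sigma\ell_\sigma s_\sigma w\,Q(\rho_\sigma)=e .
\end{equation}
The left side is zero for small $w$. By \eqref{eq:P4}, it increases strictly and without bound once it is positive, so the threshold is well defined. Her \emph{real demand} for segment $\sigma$ is $\ell_\sigma X(\rho_\sigma)$, and her \emph{virtual demand} is $\ell_\sigma Y(\rho_\sigma)$. Let $z_j(p)$ and $Z_j(p)$ be the total real and virtual demands for good $j$. Since $Y\le K$, we have
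\begin{equation}\label{eq:zZ}
Z_j/K\le z_j\le Z_j .
\end{equation}

\begin{lemma}\label{lem:real}
Each buyer's real demand is a $\gamma$-optimal bundle.
\end{lemma}

\begin{proof}
Its cost is $\sum_\sigma\ell_\sigma s_\sigma w\rho_\sigma X(\rho_\sigma)$, which is at most $e$ by \eqref{eq:P2} and \eqref{eq:thr}. By \eqref{eq:P3} and \eqref{eq:thr}, its utility is at least
\[
\gamma\sum_\sigma\ell_\sigma s_\sigma\bigl(Q(\rho_\sigma)+(1-\rho_\sigma)_+\bigr)=\gamma\Bigl(\frac ew+\sum_\sigma\ell_\sigma\Bigl(s_\sigma-\frac{p_\sigma}w\Bigr)_+\Bigr).
\]
This is at least $\gamma U^*(p)$, by \eqref{eq:dual} with $\beta=1/w$.
\end{proof}

\begin{lemma}\label{lem:monotone}
For all $p,\tilde p\in\Pi$ we have $(Z(\tilde p)-Z(p))\cdot(\tilde p-p)\le0$.
\end{lemma}

\begin{proof}
It suffices to prove this for a single buyer. Let $w$ and $\tilde w$ be her two thresholds, and put $\xi=\tilde p-p$ and $\omega=\ln(\tilde w/w)$. For $t\in[0,1]$, consider the prices $p+t\xi$ and the value $w(t)=we^{t\omega}$, and let $\rho_\sigma(t)$ be the corresponding ratios. Define
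\[
g_\sigma(t)=-\xi_\sigma Y(\rho_\sigma(t))+\omega s_\sigma w(t)\,Q(\rho_\sigma(t)).
\]
The function $\rho_\sigma(t)$ is analytic, so it is either constant or meets the breakpoints finitely often. Hence $g_\sigma$ is continuous and piecewise smooth. Let $\zeta=d\rho_\sigma/dt$, so that $\xi_\sigma=s_\sigma w(t)(\zeta+\rho_\sigma\omega)$. Then
\[
\frac{dg_\sigma}{dt}=s_\sigma w(t)\Bigl(-Y'\zeta^2+(Q'-\rho_\sigma Y')\,\zeta\omega+Q\omega^2\Bigr),
\]
where only the last term is present if $\rho_\sigma$ is constant. This is non-negative by \eqref{eq:P1}. Therefore $\sum_\sigma\ell_\sigma(g_\sigma(1)-g_\sigma(0))\ge0$. The terms involving $Q$ cancel, because \eqref{eq:thr} holds at both ends. What remains is the claim.
\end{proof}

\begin{lemma}\label{lem:lip}
The map $Z$ is $\Lambda$-Lipschitz on $\Pi$ in the Euclidean norm, where $\Lambda=2SL^2/\kappa^3$.
\end{lemma}

\begin{proof}
Let $\tau=\max_j|\ln(\tilde p_j/p_j)|$, so that $\tau\le L\|\tilde p-p\|_2$. Consider the term $s_\sigma wQ(\rho_\sigma)$ of \eqref{eq:thr} where $\rho_\sigma<1$. Its derivative with respect to $\ln w$ is at least $s_\sigma w\kappa$, by \eqref{eq:P4}. Its derivative with respect to $\ln p_\sigma$ is at most $s_\sigma w/\kappa$ in absolute value. Where $\rho_\sigma>1$, both derivatives vanish.

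So the left side of \eqref{eq:thr} does not decrease if we move $\ln p$ linearly to $\ln\tilde p$ while raising $\ln w$ by $\tau/\kappa^2$. This gives $\ln\tilde w\le\ln w+\tau/\kappa^2$, and the reverse bound follows by symmetry. Thus every $\ln\rho_\sigma$ changes by at most $2\tau/\kappa^2$. Finally, $Y$ is $(1/\kappa)$-Lipschitz as a function of $\ln\rho$, and there are $S$ segments, each of length at most $L$.
\end{proof}

\subsection{Step 3: Clear the market}

\begin{proposition}\label{prop:rule}
If $K\le(1+\eps)/(1-\eps)$, then we can find an $(\eps,1-\gamma+9\eta)$-approximate equilibrium in time polynomial in the input size, $1/\eta$ and $1/\kappa$.
\end{proposition}

\begin{proof}
We use the standard projection method. Let $\nu=\eta\kappa/2$ and define
\[
F_j(p)=1+\eps-Z_j(p)+\nu p_j .
\]
By Lemmas~\ref{lem:monotone} and~\ref{lem:lip}, $F$ is $\nu$-strongly monotone and $\Lambda_1$-Lipschitz, where $\Lambda_1=\Lambda+\nu$. Hence the map $p\mapsto\operatorname{proj}_\Pi\bigl(p-\nu\Lambda_1^{-2}F(p)\bigr)$ is a contraction with factor $(1-\nu^2/\Lambda_1^2)^{1/2}$. Let $p^*$ be its fixed point.

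An error in each iteration affects the result by a factor of at most $2\Lambda_1^2/\nu^2$, so it suffices to compute the iterates to inverse-polynomial accuracy. In polynomial time we thus obtain a rational $p\in\Pi$ with
\[
\|p-p^*\|_2\le\min\{\pmin,\ \eta/(2\Lambda)\}.
\]
Since $Q$ and $X$ are piecewise linear, the thresholds and the real demands at $p$ can be computed exactly.

If $p_j^*<\pmax$, then $F_j(p^*)\ge0$, so $Z_j(p^*)\le1+\eps+\eta/2$. If $p_j^*=\pmax$, then $Z_j(p^*)\le Kz_j(p^*)\le K/\pmax\le1$, because the real demands are affordable. In both cases $z_j(p)\le Z_j(p)\le(1+\eta)(1+\eps)$.

If $p_j^*=\pmin$, then $p_j\le2\pmin$, and the prices of these goods sum to at most $2\eta$. Otherwise $F_j(p^*)\le0$, so $Z_j(p)\ge(1-\eta/2)(1+\eps)$. By \eqref{eq:zZ} we then have $z_j(p)\ge(1-\eta/2)(1-\eps)$, and so $1-\eps-z_j(p)\le\eta z_j(p)$. Since $\sum_jp_jz_j(p)\le1$, we conclude that
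\[
\sum_jp_j\,(1-\eps-z_j(p))_+\le3\eta .
\]
The claim follows from Lemma~\ref{lem:real} and from Lemma~\ref{lem:repair} with $3\eta$ in place of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For the first part, use the first rule with $\eps=0$ and $9\eta=\delta-1/8$. For the second part, use the second rule with $\kappa=\delta$ and $9\eta=\delta^2/(1+\delta)$, so that $1-\gamma+9\eta=\delta$. The condition $1+\ln(1/\delta)\le(1+\eps)/(1-\eps)$ is exactly the hypothesis on $\delta$.
\end{proof}

\section{No Amplification when $\eps>1/3$}

The chain of relays in Section~\ref{sec:hard} lets a fixed amount of money control an arbitrarily large amount. Our last result shows that no SPLC market can force this behaviour when $\eps>1/3$. It is an existence statement, and we regard it as evidence, but not proof, that $1/3$ is the threshold in general.

\begin{theorem}\label{thm:noamp}
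Let $1/3<\eps<1$ and $0<\delta<1$. Consider two Fisher markets with the same SPLC utilities and with budget vectors $e$ and $e'$. They have $(\eps,\delta)$-approximate equilibria whose prices $p$ and $p'$ satisfy
\[
\|p-p'\|_1\le\frac{\|e-e'\|_1}{3\eps-1}.
\]
\end{theorem}

\begin{proof}
We use the smoothed demand of Section~\ref{sec:box} with $\eta=\delta/5$, and we mark the second market with primes. Let $\pmin=\eta\min\{E,E'\}/m$ and $\pmax=2\max\{E,E'\}/(1-\eps)$. Consider the continuous map on triples $(p,p',t)\in[\pmin,\pmax]^{2m}\times[-\eps,\eps]^m$ given by
\[
p_j\mapsto p_j+z_j(p)-(1+t_j),\qquad p_j'\mapsto p_j'+z_j'(p')-(1-t_j),\qquad t_j\mapsto t_j+p_j-p_j',
\]
with each value truncated to its range. By Brouwer's theorem it has a fixed point.

At this point no price equals $\pmax$, since the demand at that price is below $1-\eps$. Hence $z_j\le1+t_j$, with equality unless $p_j=\pmin$. Likewise $z_j'\le1-t_j$, with equality unless $p_j'=\pmin$. By Lemmas~\ref{lem:smooth} and~\ref{lem:repair}, the vectors $(1-2\eta)p$ and $(1-2\eta)p'$ are prices of $(\eps,\delta)$-approximate equilibria. So it suffices to bound $\|p-p'\|_1$.

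Let $W_i$ and $W_i'$ be the values of $W$ for buyer $i$ in the two markets. Put $\chi_i=1$ if $W_i\ge W_i'$, and $\chi_i=-1$ otherwise. All budgets are spent, so
\[
\|e-e'\|_1\ge\sum_i\chi_i(e_i-e_i')=\sum_jR_j,\qquad\text{where }R_j=\sum_i\chi_i\,(p_jx_{ij}-p_j'x_{ij}').
\]
The smoothed demand $x_{ij}=\sum_\sigma\min\{\ell_\sigma,W_is_\sigma^N/p_j^{N+1}\}$ is non-decreasing in $W_i$ and non-increasing in $p_j$. If $p_j=p_j'$, then every term of $R_j$ is therefore non-negative.

If $p_j>p_j'$, then $t_j=\eps$, and so $z_j=1+\eps$ and $z_j'\le1-\eps$. A buyer with $\chi_i=-1$ has $x_{ij}\le x_{ij}'$, and thus $p_jx_{ij}-p_j'x_{ij}'\le(p_j-p_j')x_{ij}'$. Hence
\[
R_j\ge p_jz_j-p_j'z_j'-2(p_j-p_j')z_j'\ge p_j(z_j-2z_j')\ge(3\eps-1)p_j .
\]
The case $p_j<p_j'$ is symmetric. So $R_j\ge(3\eps-1)|p_j-p_j'|$ for every $j$, and summing over the goods completes the proof.
\end{proof}

\end{document}
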